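\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}

\newcommand{\calf}{\mathcal F}
\newcommand{\call}{\mathcal L}
\newcommand{\calo}{\mathcal O}
\newcommand{\calt}{\mathcal T}
\newcommand{\calz}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\pcom}{{}^\wedge_p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Syl}{Syl}
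\DeclareMathOperator{\GL}{GL}

\title[Finite groups realizing a linking system]
{Existence and uniqueness of finite groups\\ realizing a linking system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen Chermak's theorem on the existence and uniqueness of linking
systems. The centric linking system of any saturated fusion system $\calf$
over $S$, exotic or not, is shown to be the centric linking system of a
finite group $G$ which contains $S$, though not necessarily as a Sylow
subgroup. Given $n$, one can arrange that $G$ and the centralizers in $G$ of
the subgroups of $S$ have the same mod $p$ cohomology, through degree $n$,
as $\calf$ and its centralizer subsystems. For large $n$, any two such
groups are quotients of a third.
\end{abstract}

\maketitle

A basic question about saturated fusion systems is how much of the structure
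of a finite group they carry. Chermak \cite{Ch} proved that each of them has
a centric linking system, unique up to isomorphism. Oliver \cite{O} proved
this again by showing that the obstruction groups vanish, and Glauberman and
Lynd \cite{GL} made the proof independent of the classification of finite
simple groups. The linking system obtained in this way is an abstract
category. We show here that it always comes from a finite group, by the same
formula as in the classical case, and we prove a uniqueness theorem for the
group.

Let $G$ be a finite group, and let $S\le G$ be any $p$-subgroup. For
$P,Q\le S$, set
\[ N_G(P,Q)=\{g\in G\mid gPg^{-1}\le Q\} \qquad\text{and}\qquad
   C'_G(P)=O^p(C_G(P)). \]
The conjugation maps $c_g$, for $g\in N_G(P,Q)$, form a fusion system
$\calf=\calf_S(G)$ over $S$. Let $\call_S^c(G)$ be the category of
$\calf$-centric subgroups with morphism sets
\[ \Mor_{\call_S^c(G)}(P,Q)=N_G(P,Q)/C'_G(P). \]
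This is a centric linking system associated to $\calf$ precisely when
$C_G(P)=Z(P)\times C'_G(P)$ for each object $P$. That holds when $S$ is a
Sylow subgroup, but it is a strong restriction otherwise.

Park \cite{Pk1,Pk2} showed that every fusion system has the form
$\calf_S(G)$ for a finite group $G\ge S$. His groups are wreath products, in
which the groups $C_G(P)/C'_G(P)$ are in general much larger than $Z(P)$.
Robinson \cite{Rb} and Leary and Stancu \cite{LS} realized fusion systems by
infinite groups. Linking systems were related to such infinite groups, by
means of signalizer functors, in work of Aschbacher and Chermak \cite{AC}
and of Libman and Seeliger \cite{LSe}. Chermak's theorem has also been
extended to discrete $p$-toral groups \cite{LL} and to subcentric subgroups
\cite{He}, and the vanishing theorem behind it to other functors \cite{Ly}.
None of these results produces a finite group with a given linking system.

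In our main theorem, cohomology has coefficients in $\F_p$, and
$H^*(\calf)\subseteq H^*(S)$ denotes the ring of stable elements.

\begin{Th}\label{ThA}
Let $\calf$ be a saturated fusion system over a finite $p$-group $S$, and
fix $n\ge2$. Then there is a finite group $G\ge S$ with the following
properties.
\begin{enuma}
\item $\calf_S(G)=\calf$.
\item For each $P\le S$ which is fully centralized in $\calf$, restriction
to $C_S(P)$ induces isomorphisms $H^i(C_G(P))\cong H^i(C_\calf(P))$ for all
$i\le n$. In particular, $H^i(G)\cong H^i(\calf)$ for all $i\le n$.
\item For each $\calf$-centric subgroup $P$, we have
$C_G(P)=Z(P)\times C'_G(P)$, and $H^i(C'_G(P))=0$ for $0<i\le n$. The
category $\call_S^c(G)$ is a centric linking system associated to $\calf$,
and every centric linking system associated to $\calf$ is isomorphic to it.
\end{enuma}
\end{Th}

We call a finite group $G\ge S$ which satisfies (a) and (b) an
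\emph{$n$-realization} of $\calf$. Point (c) holds for every
$n$-realization (Lemma \ref{l:link}).

The restriction to a finite range of degrees cannot be removed for any
exotic fusion system: a finite group is an $n$-realization for all $n$ only
if it contains $S$ as a Sylow subgroup (Proposition \ref{p:sharp}). It can
be removed if $G$ is allowed to be profinite (Corollary \ref{c:prof}).

The uniqueness statement is as follows.

\begin{Th}\label{ThB}
Let $G$ and $H$ be $n$-realizations of a saturated fusion system $\calf$
over $S$, where $n\ge2$ and $p^n\ge|S|$. Then for each $m\ge2$, there is an
$m$-realization $K$ of $\calf$, together with epimorphisms
\[ G\longleftarrow K\longrightarrow H \]
which are the identity on $S$. They induce isomorphisms
$\call_S^c(G)\cong\call_S^c(K)\cong\call_S^c(H)$.
\end{Th}

We do not know whether the condition $p^n\ge|S|$ is needed. It is no
restriction when $S$ is a Sylow subgroup of $G$ and of $H$, and Theorem
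\ref{ThB} then refines the Martino--Priddy conjecture, proved in
\cite{O1,O2}. Two finite groups with isomorphic $p$-fusion systems are
quotients of a single finite group, by homomorphisms which induce
isomorphisms of linking systems, and isomorphisms in mod $p$ cohomology
through any prescribed degree.

There is also a statement about automorphisms. By \cite[Theorem C]{O}, each
fusion preserving automorphism of $S$ extends to the linking system. We
extend it to the group.

\begin{Th}\label{ThC}
The group $G$ in Theorem \ref{ThA} can be chosen so that every automorphism
of $S$ which preserves $\calf$ extends to an automorphism of $G$.
\end{Th}

These theorems are proved in Section \ref{s:main}. The results of \cite{Ch}
and \cite{O} are used in the proofs, so we do not obtain a new proof of
Chermak's theorem.

We start from a map, constructed by Castellana and Libman \cite{CL}, from
the classifying space of $\calf$ to $BG\pcom$ for some finite group $G$. The
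failure of $G$ to be an $n$-realization is measured by the homotopy fixed
point sets of the subgroups of $S$ on the fibre of this map. We kill the
homotopy groups of all of these spaces simultaneously, by passing to finite
extensions of $G$. The idea of trading homotopy groups for extensions with
acyclic fibre is that of Kan and Thurston \cite{KT}. The work here lies in
keeping the group finite while controlling the fusion in $S$ and all of the
centralizers.

\section{Notation and background}

We refer to \cite{BLO2} and \cite{AKO} for saturated fusion systems, their
centralizer subsystems $C_\calf(P)$, centric linking systems, and the
centric orbit category $\calo(\calf^c)$. Chains, homology, and cohomology
have coefficients in $\F_p$ unless stated otherwise, and tensor products are
over $\F_p$. We write $C_k(-)$, $Z_k(-)$, and $B_k(-)$ for normalized
chains, cycles, and boundaries.

Spaces are simplicial sets, and groups act on spaces and modules from the
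right. For a group $G$, let $EG$ be the contractible simplicial set with
$m$-simplices $G^{m+1}$. Set $BG=EG/G$, and set $Y_{hG}=(Y\times EG)/G$ for
a $G$-space $Y$.

A space is \emph{$n$-acyclic} if it is connected and its homology vanishes
in degrees $1,\dots,n$. A group is $n$-acyclic if its classifying space is.
A map is an \emph{$n$-equivalence} if it induces an isomorphism on $H_i$ for
$i\le n$ and a surjection on $H_{n+1}$.

\begin{Lem}\label{l:basic}
\begin{enuma}
\item A map whose homotopy fibres are $n$-acyclic is an $n$-equivalence.
\item Let $\rho\colon H'\to H$ be an epimorphism with kernel $N$, and let
$Y'\to Y$ be a $\rho$-equivariant map. If $Y'_{hN}\to Y$ is an
$n$-equivalence, then so is $Y'_{hH'}\to Y_{hH}$.
\item For each finite group $C$, the homotopy fibre of $BC\to BC\pcom$ is
$n$-acyclic for all $n$.
\end{enuma}
\end{Lem}

\begin{proof}
Point (a) follows from the Serre spectral sequence, and (b) from the
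relative Serre spectral sequence over $BH$. For (c), set $C'=O^p(C)$. Since
$C/C'$ is a $p$-group, $BC'\pcom\to BC\pcom\to B(C/C')$ is a fibration
sequence \cite[II.5.1]{BK}. So the fibre in question is also that of
$BC'\to BC'\pcom$. This map is a homology equivalence with simply connected
target, and hence its fibre is acyclic.
\end{proof}

\begin{Lem}\label{l:link}
Let $G$ be an $n$-realization of a saturated fusion system $\calf$, where
$n\ge2$. Then $G$ satisfies point (c) of Theorem \ref{ThA}. Each
homomorphism between two such groups which is the identity on $S$ induces an
isomorphism of their linking systems.
\end{Lem}

\begin{proof}
If $P$ is $\calf$-centric, then it is fully centralized, and $C_\calf(P)$ is
the fusion system of the group $Z(P)$. So the inclusion $Z(P)\le C_G(P)$
induces isomorphisms in homology through degree $n\ge2$. By Stallings'
theorem \cite{St}, it induces isomorphisms modulo each term of the lower
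$p$-central series. Thus $Z(P)\cong C_G(P)/C'_G(P)$, and
$C_G(P)=Z(P)\times C'_G(P)$. By the K\"unneth formula, $C'_G(P)$ is
$n$-acyclic.

For $g\in N_G(P,Q)$, we have $g^{-1}C'_G(Q)g\le C'_G(P)$, so composition in
$\call_S^c(G)$ is well defined. The group $Z(P)$ acts freely on
$N_G(P,Q)/C'_G(P)$ with orbit set $\Hom_\calf(P,Q)$. The other axioms for a
linking system are immediate, and uniqueness is Chermak's theorem.

A homomorphism as in the last statement induces a functor which is
$Z(P)$-equivariant on each morphism set, and is the identity on the orbit
set $\Hom_\calf(P,Q)$. It is therefore an isomorphism.
\end{proof}

\begin{Prop}\label{p:sharp}
Let $\calf$ be a saturated fusion system over $S$. A finite group $G\ge S$
is an $n$-realization of $\calf$ for all $n$ if and only if
$S\in\Syl_p(G)$ and $\calf=\calf_S(G)$.
\end{Prop}

\begin{proof}
Assume $S\in\Syl_p(G)$ and $\calf=\calf_S(G)$. If $P$ is fully centralized,
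then $C_S(P)\in\Syl_p(C_G(P))$, and $C_\calf(P)$ is the fusion system of
$C_G(P)$ \cite[Proposition I.5.4]{AKO}. So condition (b) is the stable
elements theorem of Cartan and Eilenberg.

Conversely, assume $G$ is an $n$-realization for all $n$. Then $C'_G(S)$ has
trivial mod $p$ cohomology by Lemma \ref{l:link}, and hence has order prime
to $p$ \cite{Sw}. So does $N_G(S)/SC_G(S)\cong\Out_\calf(S)$. Thus $S$ is a
Sylow subgroup of $N_G(S)$, and hence of $G$.
\end{proof}

This also shows that the group $K$ in Theorem \ref{ThB} must in general
depend on $m$. The simple groups $A_6$ and $\mathrm{PSL}_2(7)$ have the same
$2$-fusion system. If one group $K$ served for all $m$, then both would be
isomorphic to $K/O_{2'}(K)$.

We next list the results about classifying spaces which will be needed. For
the rest of this section, $\calf$ is a saturated fusion system over $S$,
$\call$ is its centric linking system, and
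$\theta\colon BS\to|\call|\pcom$ is the canonical map.

\begin{Thm}\label{t:maps}
Fix $P\le S$, and an injective homomorphism $\varphi\colon P\to S$.
\begin{enuma}
\item We have $\theta\circ B\varphi\simeq\theta|_{BP}$ if and only if
$\varphi\in\Hom_\calf(P,S)$.
\item The homotopy groups of the component $\map(BP,|\call|\pcom)_\theta$ of
$\theta|_{BP}$ are finite $p$-groups. If $P$ is fully centralized, then the
map $BC_S(P)\to\map(BP,|\call|\pcom)_\theta$ defined by multiplication
$C_S(P)\times P\to S$ sends the cohomology of this component isomorphically
onto $H^*(C_\calf(P))$.
\item Let $G\ge S$ be a finite group. The maps $BP\to BG\pcom$ induced by
$\varphi$ and by the inclusion are homotopic if and only if $\varphi=c_g$
for some $g\in G$. Multiplication induces a homotopy equivalence
$BC_G(P)\pcom\simeq\map(BP,BG\pcom)_{\mathrm{incl}}$, and the homotopy
groups of this space are finite $p$-groups.
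\end{enuma}
\end{Thm}

\begin{proof}
See \cite[Corollary 4.5]{BLO2} for (a), \cite[Theorems 5.8 and 6.3]{BLO2}
for (b), and \cite[Proposition 2.1]{BLO1} for (c). By these results, the
components in (b) and (c) are classifying spaces of saturated fusion
systems. So their homotopy groups are finite $p$-groups by
\cite[Proposition 5.3]{Rg}.
\end{proof}

The next statement is the extension theorem of Castellana and Libman, in the
case where the target is the classifying space of a finite group.

\begin{Thm}[\cite{CL}]\label{t:CL}
Let $H\ge S$ be a finite group such that $\calf\subseteq\calf_S(H)$. Then
for some $r\ge0$, there is a map
$|\call|\pcom\to B(H\wr\Sigma_{p^r})\pcom$ whose composite with $\theta$ is
homotopic to the map induced by the diagonal embedding of $S$ in $H^{p^r}$.
\end{Thm}

\begin{Thm}\label{t:lim}
Let higher limits be taken over $\calo(\calf^c)$.
\begin{enuma}
\item The center functor $\calz_\calf\colon P\mapsto Z(P)$ satisfies
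$\varprojlim^2\calz_\calf=0$.
\item If $M$ is a contravariant functor with values in finite abelian
$p$-groups, and $p^j>|S|$, then $\varprojlim^jM=0$.
\end{enuma}
\end{Thm}

\begin{proof}
Point (a) is part of \cite[Theorem 3.4]{O}. In (b), we can filter $M$, and
so assume that it takes values in $\F_p$-vector spaces and vanishes outside
the conjugacy class of one subgroup $P$. Then
$\varprojlim^jM\cong\Lambda^j(\Out_\calf(P);M(P))$ by
\cite[Proposition 3.2]{BLO2}. By \cite[Lemma III.5.27]{AKO}, this is zero
unless $\Out_\calf(P)$ has a chain of $p$-subgroups of length $j$. Its Sylow
$p$-subgroups have order at most $|S|$, so there is no such chain.
\end{proof}

\section{Diagrams over transporter categories}

Fix a finite $p$-group $S$ and an integer $n\ge2$. For a finite group
$G\ge S$, let $\calt_S(G)$ be the category whose objects are all subgroups
of $S$, with morphism sets $N_G(P,Q)$. The following objects will serve as
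intermediate stages in the construction of an $n$-realization.

\begin{Defi}\label{d:diag}
An \emph{$S$-diagram} $(G,\calt,Y,y)$ consists of the following.
\begin{enumerate}[\rm(i)]
\item A finite group $G\ge S$.
\item A subcategory $\calt\subseteq\calt_S(G)$ with the same objects, such
that $\calt(1,1)=G$ and $S\subseteq\calt(S,S)$. For each $g\in\calt(P,Q)$,
we require that $g^{-1}\in\calt(gPg^{-1},P)$, and that $g\in\calt(P',Q')$
whenever $P'\le P$ and $gP'g^{-1}\le Q'\le S$.
\item A contravariant functor $Y$ from $\calt$ to connected Kan complexes
whose homotopy groups are finite $p$-groups, such that each $P\le S$ acts
trivially on $Y(P)$.
\item A vertex $y\in Y(S)$.
\end{enumerate}
\end{Defi}

For $g\in\calt(P,Q)$, we write the induced map $Y(Q)\to Y(P)$ as
$v\mapsto vg$. Let $y_P\in Y(P)$ be the image of $y$ under the inclusion
$1\in\calt(P,S)$. It is fixed by $N_S(P)$. Note also that
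$\calt(P,Q)=\calt(P,S)\cap N_G(P,Q)$.

\begin{Defi}\label{d:cover}
An \emph{$n$-cover} of an $S$-diagram $(G,\calt,Y,y)$ is an $S$-diagram
$(G',\calt',Y',y')$, together with a homomorphism $\rho\colon G'\to G$ and a
natural map $Y'\to Y\circ\rho$ sending $y'$ to $y$, such that
\begin{enumerate}[\rm(i)]
\item $\rho$ is the identity on $S$, and $\rho(\calt'(P,Q))=\calt(P,Q)$ for
all $P,Q\le S$; and
\item for each $P\le S$, the induced map $Y'(P)_{hN(P)}\to Y(P)$ is an
$n$-equivalence, where $N(P)=\calt'(P,P)\cap\Ker(\rho)$.
\end{enumerate}
\end{Defi}

Since $\rho$ is the identity on $S$, each $g\in\calt'(P,Q)$ induces the same
homomorphism $P\to Q$ as $\rho(g)$. In particular, $N(P)$ centralizes $P$.

\begin{Lem}\label{l:comp}
An $n$-cover of an $n$-cover is an $n$-cover.
\end{Lem}

\begin{proof}
Let $(G'',\calt'',Y'',y'')\to(G',\calt',Y',y')\to(G,\calt,Y,y)$ be
$n$-covers. Condition (i) clearly holds for the composite. Let $N'(P)$,
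$N(P)$, and $N''(P)$ be the groups in (ii) for the first map, the second
map, and the composite. Then $N''(P)/N'(P)\cong N(P)$. So
$Y''(P)_{hN''(P)}\to Y'(P)_{hN(P)}$ is an $n$-equivalence by Lemma
\ref{l:basic}(b), and (ii) follows.
\end{proof}

The category $\calt$, and generators for the groups $\pi_1(Y(P))$, can be
recorded in one finite graph.

\begin{Lem}\label{l:graph}
Let $(G,\calt,Y,y)$ be an $S$-diagram. Then there are a finite directed
graph $X$ with $G$-action and a vertex $x\in X^S$ such that the following
hold, where $X(P)$ denotes the connected component of $x$ in $X^P$.
\begin{enuma}
\item $\calt(P,Q)=\{g\in N_G(P,Q)\mid xg\in X(P)\}$ for all $P,Q\le S$. In
particular, $P\mapsto X(P)$ is a contravariant functor on $\calt$.
\item There are natural maps $X(P)\to Y(P)$ which send $x$ to $y_P$ and are
surjective on fundamental groups.
\end{enuma}
\end{Lem}

\begin{proof}
Consider all triples $(P_i,t_i,[\gamma_i])$, where $P_i\le S$,
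$t_i\in\calt(P_i,S)$, and $[\gamma_i]$ is a homotopy class of paths in
$Y(P_i)$ from $y_{P_i}$ to $yt_i$. There are finitely many. Since $Y(P_i)$
is a Kan complex, we can take $\gamma_i$ to be a $1$-simplex. Let $X$ have
vertex set $S\backslash G$ and edge set $\coprod_iP_i\backslash G$, where
the edge $P_ig$ runs from $Sg$ to $St_ig$. Let $x$ be the trivial coset.

Let $X'(P)$ be the subgraph with vertices $Sg$ for $g\in\calt(P,S)$ and
edges $P_ig$ for $g\in\calt(P,P_i)$. It is contained in $X^P$. It is
connected, since a triple with $P_i=P$ and $t_i=g$ gives an edge from $x$ to
$Sg$.

Assume the edge $P_ig$ is fixed by $P$, so that $gPg^{-1}\le P_i$. If $Sg$
lies in $X'(P)$, then $g\in\calt(P,P_i)$. If $St_ig$ lies in $X'(P)$, then
$t_ig\in\calt(P,t_iP_it_i^{-1})$, and composition with $t_i^{-1}$ again
gives $g\in\calt(P,P_i)$. In both cases the edge lies in $X'(P)$. Hence
$X'(P)=X(P)$, and this proves (a).

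Define $X(P)\to Y(P)$ by sending $Sg$ to $yg$ and $P_ig$ to $\gamma_ig$.
This is well defined since $S$ acts trivially on $Y(S)$ and $P_i$ acts
trivially on $Y(P_i)$, and it is natural. The triples with $P_i=P$ and
$t_i=1$ show that it is onto on fundamental groups.
\end{proof}

\section{Proof of the main theorems}\label{s:main}

The main construction is contained in the following proposition, whose proof
is postponed to Section \ref{s:key}.

\begin{Prop}\label{p:key}
For each $n\ge2$, every $S$-diagram has an $n$-cover $(G',\calt',Y',y')$ in
which $\calt'=\calt_S(G')$ and all of the spaces $Y'(P)$ are $n$-connected.
\end{Prop}

From now until the end of this section, $\calf$ is a saturated fusion system
over $S$ with centric linking system $\call$. We first show how Proposition
\ref{p:key} turns a map $|\call|\pcom\to BG\pcom$ into an $n$-realization.
The group $A$ in the next statement is needed only for Theorem \ref{ThC}.

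\begin{Prop}\label{p:real}
Let $G\ge S$ be a finite group, and let $A$ be a finite group which acts on
$G$ and leaves $S$ invariant. Assume given a commutative square of
$A$-spaces
\[ \xymatrix{ BS \ar[r]^{\theta}\ar[d] & Z \ar[d]^{f} \\
   BG \ar[r]^{\kappa} & V } \]
where $f$ is a Kan fibration between Kan complexes. Assume that after
forgetting the actions, $\theta$ is equivalent to the canonical map
$BS\to|\call|\pcom$, and $\kappa$ to the completion map $BG\to BG\pcom$.

Then for each $n\ge2$, there are an $n$-realization $K$ of $\calf$ and a
homomorphism $K\to G$ which is the identity on $S$ and whose image contains
$O^p(G)$. Each automorphism of $S$ induced by $A$ extends to an automorphism
of $K$.
\end{Prop}

\begin{proof}
\textbf{Step 1: } We construct an $S$-diagram. The group
$\Gamma=A\ltimes G$ acts on the set $G=A\backslash\Gamma$, and hence on
$EG$. It acts on $Z$ and $V$ through $A$. Let $\Omega$ be the space of maps
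$\lambda\colon EG\to Z$ such that $f\lambda$ is the composite
$EG\to BG\to V$. Let $\Gamma$ act on $\Omega$ by
$(\lambda g)(e)=\lambda(eg^{-1})g$.

For $P\le S$, the fixed point set $\Omega^P$ is a fibre of the Kan fibration
\begin{equation}\label{e:fib}
\map(EG/P,Z)\longrightarrow\map(EG/P,V).
\end{equation}
The inclusion $BS\subseteq EG/S$ is a weak equivalence. So restriction from
$\Omega^S$ to the space of lifts of $\kappa|_{BS}$ is a trivial fibration,
and it is $A$-equivariant. Choose a vertex $y\in\Omega^S$ which restricts to
$\theta$. Since $\theta$ is fixed by $A$, the component of $y$ in $\Omega^S$
is $A$-invariant.

Let $Y(P)$ be the component of $y$ in $\Omega^P$, and set
\[ \calt(P,Q)=\{g\in N_\Gamma(P,Q)\mid Y(Q)g\subseteq Y(P)\}
   =\{g\in N_\Gamma(P,Q)\mid yg\in Y(P)\}. \]
The homotopy groups of $Y(P)$ are finite $p$-groups, by Theorem
\ref{t:maps}(b,c) and the exact sequence of \eqref{e:fib}. The other
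conditions in Definition \ref{d:diag} are immediate. Thus
$(\calt(1,1),\calt,Y,y)$ is an $S$-diagram, and $A\subseteq\calt(S,S)$.

\smallskip\noindent
\textbf{Step 2: } Fix $P\le S$, and set $C=C_G(P)$. Let
$\mu\colon EC\times EP\to EG$ be induced by multiplication. The assignment
$(\lambda,a)\mapsto\lambda\circ\mu(a,-)$ defines the top map in a
commutative square
\begin{equation}\label{e:square}
\vcenter{\xymatrix{
(\Omega^P)_{hC} \ar[r]^-{\varepsilon}\ar[d] & \map(BP,Z) \ar[d] \\
BC \ar[r] & \map(BP,V). }}
\end{equation}
On vertical fibres, $\varepsilon$ is restriction along the weak equivalence
$BP\subseteq EG/P$. So the square is a homotopy pullback. By Theorem
\ref{t:maps}(c) and Lemma \ref{l:basic}(c), the bottom map has acyclic
homotopy fibres over the component of $\kappa|_{BP}$. Hence $\varepsilon$
has acyclic homotopy fibres over the component $\map(BP,Z)_\theta$.

It follows that $\varepsilon^{-1}(\map(BP,Z)_\theta)$ is connected. It
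contains $y$, and so it is equivalent to $Y(P)_{hC_0}$, where
$C_0=C\cap\calt(P,P)$ is the stabilizer in $C$ of the component $Y(P)$. Thus
\begin{equation}\label{e:equiv}
\varepsilon\colon Y(P)_{hC_0}\longrightarrow\map(BP,Z)_\theta
\quad\text{is a homology equivalence.}
\end{equation}
When $P=1$, the square \eqref{e:square} also shows that $G$ acts on
$\pi_0(\Omega)$ through $\pi_1(V)=G/O^p(G)$. Hence $O^p(G)\le\calt(1,1)$.

\smallskip\noindent
\textbf{Step 3: } We claim that for each $P\le S$,
\begin{equation}\label{e:fusion}
\Hom_\calf(P,S)=\{c_g\mid g\in G\cap\calt(P,S)\}.
\end{equation}
For $g\in N_G(P,S)$, the restriction of $yg$ to $BP$ is homotopic to
$\theta\circ Bc_g$. If $g\in\calt(P,S)$, it is also homotopic to
$\theta|_{BP}$, and so $c_g\in\Hom_\calf(P,S)$ by Theorem \ref{t:maps}(a).

Conversely, let $\varphi\in\Hom_\calf(P,S)$. Then
$\theta\circ B\varphi\simeq\theta|_{BP}$. After composing with $f$, we see
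from Theorem \ref{t:maps}(c) that $\varphi=c_g$ for some $g\in N_G(P,S)$.
The vertex $yg$ lies over $\map(BP,Z)_\theta$. By the connectedness shown in
Step 2, $ygc\in Y(P)$ for some $c\in C_G(P)$. Then $gc\in\calt(P,S)$ and
$\varphi=c_{gc}$. This proves \eqref{e:fusion}.

\smallskip\noindent
\textbf{Step 4: } Let $(\Gamma',\calt_S(\Gamma'),Y',y')$ be an $n$-cover of
our $S$-diagram as in Proposition \ref{p:key}, with epimorphism
$\rho\colon\Gamma'\to\calt(1,1)$. Set
\[ K=\rho^{-1}\bigl(G\cap\calt(1,1)\bigr)\trianglelefteq\Gamma'. \]
Then $\rho(K)\ge O^p(G)$ by Step 2. Also, $\rho(N_K(P,S))=G\cap\calt(P,S)$
for each $P$, so $\calf_S(K)=\calf$ by \eqref{e:fusion}. Each $a\in A$ lifts
to an element of $N_{\Gamma'}(S)$, and conjugation by that element is an
automorphism of $K$ which extends the action of $a$ on $S$.

Fix $P\le S$, and let $C_0$ be as in Step 2. Then $\rho$ maps $C_K(P)$ onto
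$C_0$ with kernel $N(P)$. Consider the maps
\[ BC_K(P)\longleftarrow Y'(P)_{hC_K(P)}\longrightarrow Y(P)_{hC_0}
   \xrightarrow{\ \varepsilon\ }\map(BP,Z)_\theta. \]
All three are $n$-equivalences: the first since $Y'(P)$ is $n$-connected,
the second by Lemma \ref{l:basic}(b), and the third by \eqref{e:equiv}. The
$C_S(P)$-fixed vertex $y'_P$ defines compatible maps from $BC_S(P)$ to all
four spaces. The map to the first space is induced by inclusion, and the map
to the last is that of Theorem \ref{t:maps}(b). So when $P$ is fully
centralized, restriction induces $H^i(C_K(P))\cong H^i(C_\calf(P))$ for all
$i\le n$. Thus $K$ is an $n$-realization of $\calf$.
\end{proof}

When applying Proposition \ref{p:real}, it suffices to give an equivariant
map $f\colon|\call|\pcom\to V$ and an equivariant homotopy from $f\theta$ to
$\kappa|_{BS}$. One then takes $Z$ to be the mapping path space of $f$.

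\begin{proof}[\textbf{Proof of Theorems \ref{ThA} and \ref{ThC}}]
Embed $S$ in the symmetric group $H$ on the set $S$ by the regular
representation. For $\varphi\in\Hom_\calf(P,S)$, the actions of $P$ on $S$
via $\varphi$ and via the inclusion are both free, and hence isomorphic. So
$\calf\subseteq\calf_S(H)$. By Theorem \ref{t:CL}, there are a finite group
$G_0\ge S$, a map $f_0\colon|\call|\pcom\to(BG_0)\pcom$, and a homotopy $h$
from $f_0\theta$ to the map induced by inclusion.

Let $A$ be the finite group of isotypical automorphisms of the category
$\call$. It acts on $|\call|\pcom$, and on $S$ regarded as the distinguished
subgroup of $\Aut_\call(S)$, and $\theta$ is equivariant. Each automorphism
of $S$ which preserves $\calf$ is induced by an element of $A$. Indeed, this
holds modulo $\Aut_\calf(S)$ by \cite[Theorem C]{O}, and the elements of
$\Aut_\calf(S)$ are induced by conjugation by elements of $\Aut_\call(S)$.

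Set $G=\prod_{\alpha\in A}G_0$ and $V=\prod_{\alpha\in A}(BG_0)\pcom$. Let
$a\in A$ act on these by $(v_\alpha)_\alpha\mapsto(v_{\alpha a})_\alpha$.
(All of these actions become right actions upon inverting.) Embed $S$ in $G$
by $s\mapsto(\alpha(s))_\alpha$, and set $f=(f_0\circ\alpha)_\alpha$. The
embedding, the map $f$, and the homotopy
$(h\circ(B\alpha\times\mathrm{id}))_\alpha$ are all $A$-equivariant. By
Proposition \ref{p:real}, there is an $n$-realization of $\calf$ to which
all fusion preserving automorphisms of $S$ extend. It satisfies Theorem
\ref{ThA}(c) by Lemma \ref{l:link}.
\end{proof}

For uniqueness, we need a map to the completed classifying space of a given
realization.

\begin{Lem}\label{l:map}
Let $G$ be an $n$-realization of $\calf$, where $n\ge2$ and $p^n\ge|S|$.
Then there is a map $f_G\colon|\call|\pcom\to BG\pcom$ such that
$f_G\theta$ is homotopic to the map induced by the inclusion $S\le G$.
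\end{Lem}

\begin{proof}
By \cite[Proposition 2.2]{BLO2}, $|\call|$ is the homotopy colimit over
$\calo(\calf^c)$ of a functor which lifts $P\mapsto BP$. Since
$\calf=\calf_S(G)$, the maps $BP\to BG\pcom$ induced by inclusion are
compatible up to homotopy. By Theorem \ref{t:maps}(c) and Lemma
\ref{l:link},
\[ \map(BP,BG\pcom)_{\mathrm{incl}}\simeq BZ(P)\times BC'_G(P)\pcom \]
for each $\calf$-centric $P$. The second factor is $n$-connected, since it
is simply connected and $n$-acyclic, and its homotopy groups are finite
$p$-groups. So these mapping spaces are simple, and their homotopy groups
define functors $\Pi_i$ on $\calo(\calf^c)$ with $\Pi_1\cong\calz_\calf$ and
$\Pi_i=0$ for $2\le i\le n$.

By \cite{Wo}, the obstructions to extending the given maps over the homotopy
colimit lie in $\varprojlim^{i+1}\Pi_i$ for $i\ge1$. These groups vanish, by
Theorem \ref{t:lim}(a) when $i=1$ and by Theorem \ref{t:lim}(b) when $i>n$.
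The resulting map extends over $|\call|\pcom$ since $BG\pcom$ is
$p$-complete.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ThB}}]
Embed $S$ diagonally in $G\times H$. Apply Proposition \ref{p:real}, with
$A=1$ and with $m$ in place of $n$, to the map
\[ (f_G,f_H)\colon|\call|\pcom\longrightarrow BG\pcom\times BH\pcom \]
given by Lemma \ref{l:map}. We get an $m$-realization $K$, and a
homomorphism $K\to G\times H$ which is the identity on $S$ and whose image
contains $O^p(G)\times O^p(H)$. Since $H^1(G)\to H^1(S)$ is injective,
$G=O^p(G)S$, and similarly for $H$. So both projections of $K$ are onto.
They induce isomorphisms of linking systems by Lemma \ref{l:link}.
\end{proof}

\begin{Cor}\label{c:prof}
There is a profinite group $G\ge S$ such that $\calf_S(G)=\calf$, and such
that for each fully centralized $P\le S$, the continuous cohomology of
$C_G(P)$ restricts isomorphically onto $H^*(C_\calf(P))$ in all degrees.
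\end{Cor}

\begin{proof}
By Theorems \ref{ThA} and \ref{ThB}, there is a tower of homomorphisms
$G_{n+1}\to G_n$, defined for all large $n$ and equal to the identity on
$S$, where $G_n$ is an $n$-realization of $\calf$. Set $G=\varprojlim G_n$.
For $\varphi\in\Hom_\calf(P,S)$, the elements of the $G_n$ which induce
$\varphi$ form an inverse system of nonempty finite sets. So
$\calf\subseteq\calf_S(G)$, and the opposite inclusion is clear. Also,
$C_G(P)=\varprojlim C_{G_n}(P)$, so its continuous cohomology is
$\varinjlim H^*(C_{G_n}(P))\cong H^*(C_\calf(P))$.
\end{proof}

\section{Proof of Proposition \ref{p:key}}\label{s:key}

Fix $n\ge2$. By Proposition \ref{p:W} in the appendix, there are a finite
group $B$, a finite dimensional $\F_p[B]$-module $W$, and a nonzero
$B$-fixed vector $w\in W$, such that
\begin{equation}\label{e:W}
K(U\otimes W,k)_{hB}\ \text{ is $n$-acyclic}
\end{equation}
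for each finite dimensional $\F_p$-vector space $U$ and each $k\ge1$. Here
$K(-,k)$ is the Eilenberg--Mac~Lane space, and $B$ acts trivially on $U$.
When $k=1$, this says that the group $B\ltimes(U\otimes W)$ is $n$-acyclic.

Let $(G,\calt,Y,y)$ be an $S$-diagram. We construct three kinds of
$n$-covers. The first reduces a higher homotopy group, at the price of
creating one in the degree below.

\begin{Lem}\label{l:high}
Assume that $k\ge2$, and that each $Y(P)$ is $(k-1)$-connected. Then there
is an $n$-cover $(G',\calt',Y',y')$ such that for each $P\le S$,
\[ \pi_k(Y'(P))\cong p\,\pi_k(Y(P)) \qquad\text{and}\qquad
   \pi_i(Y'(P))\cong\pi_i(Y(P))\quad\text{for all $i>k$.} \]
\end{Lem}

\begin{proof}
The functor $Y$ factors through the finite category $\calo(\calt)$ with
morphism sets $Q\backslash\calt(P,Q)$. The functor $P\mapsto H_k(Y(P))$ is a
finite dimensional module over the category algebra of $\calo(\calt)$. Embed
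it in a finite dimensional injective module $U$. This embedding extends to
$C_k(Y)/B_k(Y)$. We thus get cocycles $u_P\colon C_k(Y(P))\to U(P)$, natural
in $P$, which are injective on $H_k(Y(P))$.

Let an $m$-simplex of $Y'(P)$ be a pair $(\sigma,c)$, where $\sigma$ is an
$m$-simplex of $Y(P)$, and $c$ is a normalized $(k-1)$-cochain on $\Delta^m$
with values in $U(P)\otimes W$ such that
\[ \delta c=\sigma^*(u_P)\otimes w. \]
Thus $Y'(P)\to Y(P)$ is the pullback along $u_P\otimes w$ of the standard
path fibration over $K(U(P)\otimes W,k)$ (see \cite[\S\,23]{May}). It is a
Kan fibration with fibre $K(U(P)\otimes W,k-1)$. So $Y'(P)$ is connected,
its homotopy groups agree with those of $Y(P)$ except in degrees $k-1$ and
$k$, and there is an exact sequence
\[ 0\to\pi_k(Y'(P))\to\pi_k(Y(P))\to U(P)\otimes W\to\pi_{k-1}(Y'(P))\to0. \]
By the Hurewicz theorem, the middle map has kernel $p\,\pi_k(Y(P))$. All
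homotopy groups of $Y'(P)$ are finite $p$-groups.

Set $G'=G\times B$, with $S\le G\times1$, and set
$\calt'(P,Q)=\calt(P,Q)\times B$. Let $(g,b)$ send $(\sigma,c)$ to
$(\sigma g,c(g\otimes b))$. This is well defined since $u$ is natural and
$w$ is fixed by $B$. The group $P$ acts trivially on $Y'(P)$ since $U$ is a
functor on $\calo(\calt)$. With $y'=(y,0)$, we get an $S$-diagram. Here
$N(P)=B$, and $Y'(P)_{hB}\to Y(P)$ is a fibration with fibre
$K(U(P)\otimes W,k-1)_{hB}$. It is an $n$-equivalence by \eqref{e:W} and
Lemma \ref{l:basic}(a).
\end{proof}

The other two covers use a variant of the Magnus embedding. Let $X$ and $x$
be as in Lemma \ref{l:graph}. Then $G\times B$ acts on $C_1(X)\otimes W$,
and we define a finite group
\[ \widehat G=\bigl\{(g,b,c)\in(G\times B)\ltimes(C_1(X)\otimes W)\ \big|\
   \partial c=(xg-x)\otimes w\bigr\}. \]
The multiplication is $(g',b',c')(g,b,c)=(g'g,\,b'b,\,c'(g\otimes b)+c)$,
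and $\widehat G$ is closed under it since $w$ is fixed by $B$. We embed $S$
in $\widehat G$ by $s\mapsto(s,1,0)$, and let $\rho\colon\widehat G\to G$ be
the projection. For $s\in S$ with $gsg^{-1}\in S$,
\[ (g,b,c)(s,1,0)=(gs,b,cs) \qquad\text{and}\qquad
   (gsg^{-1},1,0)(g,b,c)=(gs,b,c). \]
Hence for all $P,Q\le S$,
\begin{equation}\label{e:transp}
N_{\widehat G}(P,Q)=\bigl\{(g,b,c)\in\widehat G\ \big|\ g\in N_G(P,Q),\
c\in C_1(X)^P\otimes W\bigr\}.
\end{equation}

The second cover reduces the fundamental groups.

\begin{Lem}\label{l:one}
There is an $n$-cover $(G',\calt',Y',y')$ such that for each $P\le S$,
$Y'(P)$ is the covering space of $Y(P)$ which corresponds to the Frattini
subgroup of $\pi_1(Y(P))$.
\end{Lem}

\begin{proof}
By Lemma \ref{l:graph}(b), there are natural maps
$C_1(X(P))\to C_1(Y(P))/B_1(Y(P))$ which send $Z_1(X(P))$ onto $H_1(Y(P))$.
Set
\begin{align*}
U(P)&=\Ker\bigl(Z_1(X(P))\to H_1(Y(P))\bigr),\\
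D(P)&=C_1(X(P))\otimes w+U(P)\otimes W\ \subseteq\ C_1(X)^P\otimes W.
\end{align*}
Given $c\in D(P)$, write $c=e\otimes w+u$ with $e\in C_1(X(P))$ and
$u\in U(P)\otimes W$. Then $e$ is determined modulo $U(P)$, and so has a
well defined image $\bar c\in C_1(Y(P))/B_1(Y(P))$. If $g\in\calt(P,Q)$,
$b\in B$, and $c\in D(Q)$, then
\begin{equation}\label{e:bar}
c(g\otimes b)\in D(P) \qquad\text{and}\qquad
\overline{c(g\otimes b)}=\bar cg.
\end{equation}

Define
\[ \calt'(P,Q)=\{(g,b,c)\in\widehat G\mid g\in\calt(P,Q),\ c\in D(P)\}
   \qquad\text{and}\qquad G'=\calt'(1,1). \]
By \eqref{e:transp} and \eqref{e:bar}, $\calt'$ is a subcategory of
$\calt_S(G')$ which satisfies Definition \ref{d:diag}(ii). If
$g\in\calt(P,Q)$, and $e$ is a path in $X(P)$ from $x$ to $xg$, then
$(g,1,e\otimes w)\in\calt'(P,Q)$. So $\rho(\calt'(P,Q))=\calt(P,Q)$.

Let $Y'(P)$ be the covering space of $Y(P)$ whose vertices are the pairs
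$(v,e)$, where $v$ is a vertex of $Y(P)$, $e\in C_1(Y(P))/B_1(Y(P))$, and
$\partial e=v-y_P$. An edge $\gamma$ from $v$ to $v'$ lifts to an edge from
$(v,e)$ to $(v',e+\gamma)$. This is the connected regular covering with
group $H_1(Y(P))$, so it corresponds to the Frattini subgroup of the
$p$-group $\pi_1(Y(P))$.

For $(g,b,c)\in\calt'(P,Q)$, we have $\partial\bar c=y_Qg-y_P$. So the
formula
\[ (v,e)\longmapsto(vg,\,eg+\bar c) \]
defines a map $Y'(Q)\to Y'(P)$ which covers the map induced by $g$. By
\eqref{e:bar}, this makes $Y'$ a functor on $\calt'$, and $P$ acts trivially
on $Y'(P)$. With $y'=(y,0)$, we get an $S$-diagram.

Finally, $N(P)=\{(1,b,c)\mid c\in D(P),\ \partial c=0\}$. It acts on $Y'(P)$
by covering transformations, through the epimorphism
$(1,b,c)\mapsto\bar c$ onto $H_1(Y(P))$. The kernel of this action is
$B\ltimes(U(P)\otimes W)$. So $Y'(P)_{hN(P)}\to Y(P)$ is a bundle whose
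fibre is a classifying space for that group. It is an $n$-equivalence by
\eqref{e:W} and Lemma \ref{l:basic}(a).
\end{proof}

The third cover replaces $\calt$ by the full transporter category of a
group. Its proof uses the orbit counting argument familiar from Smith
theory.

\begin{Lem}\label{l:zero}
We have $\rho(N_{\widehat G}(P,Q))=\calt(P,Q)$ for all $P,Q\le S$, and
$(\widehat G,\calt_S(\widehat G),Y\circ\rho,y)$ is an $n$-cover of
$(G,\calt,Y,y)$.
\end{Lem}

\begin{proof}
As in the last proof, each $g\in\calt(P,Q)$ lifts to an element
$(g,1,e\otimes w)$ of $N_{\widehat G}(P,Q)$.

Conversely, let $(g,b,c)\in N_{\widehat G}(P,Q)$. Apply to $c$ a linear form
on $W$ which sends $w$ to $1$. By \eqref{e:transp}, this gives a
$P$-invariant chain $e\in C_1(X)$ with $\partial e=xg-x$. Let $\chi$ be the
$0$-cochain on $X$ which takes the value $1$ on the vertices of $X(P)$ and
$0$ on all others. Then $\delta\chi$ is $P$-invariant. It vanishes on all
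edges fixed by $P$, since $X(P)$ is a component of $X^P$. Every other
$P$-orbit of edges has length divisible by $p$, and both $\delta\chi$ and
the coefficients of $e$ are constant on it. Hence
\[ \chi(xg)-\chi(x)=\langle\delta\chi,e\rangle=0\quad\text{in $\F_p$.} \]
So $xg\in X(P)$, and $g\in\calt(P,Q)$ by Lemma \ref{l:graph}(a).

In particular, $Y\circ\rho$ is a functor on $\calt_S(\widehat G)$. By
\eqref{e:transp}, $N(P)=B\ltimes(Z_1(X)^P\otimes W)$. This group acts
trivially on $Y(P)$, and is $n$-acyclic by \eqref{e:W}. So
$Y(P)_{hN(P)}\to Y(P)$ is an $n$-equivalence.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:key}}]
For an $S$-diagram $(G,\calt,Y,y)$, set $a_i=\prod_{P\le S}|\pi_i(Y(P))|$.
Among all $n$-covers of the given diagram, choose one for which
$(a_n,a_{n-1},\dots,a_1)$ is least in the lexicographic order.

Assume that $a_k>1$ for some $1\le k\le n$, and take the least such $k$.
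Apply Lemma \ref{l:high} if $k\ge2$, or Lemma \ref{l:one} if $k=1$. This
gives an $n$-cover in which $a_k$ is smaller, while $a_i$ is unchanged for
all $i>k$. By Lemma \ref{l:comp}, this contradicts our choice. So all spaces
in the chosen cover are $n$-connected. The proposition now follows from
Lemmas \ref{l:zero} and \ref{l:comp}.
\end{proof}

\appendix

\section{Polynomial functors and fixed vectors}

Here we construct the triple $(B,W,w)$ used in Section \ref{s:key}. Lemma
\ref{l:B0} below is related to two known vanishing theorems. Its first part
is an analogue in degree zero, for the stabilizer of a vector, of Betley's
theorem on the homology of general linear groups with polynomial
coefficients \cite{Be}. Its second part is a form of Quillen's argument in
\cite[\S\,11]{Qu}. We give direct proofs.

Fix $n\ge1$. A function $\beta$ between abelian groups has \emph{degree at
most $n$} if
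\begin{equation}\label{e:deg}
\sum_{I\subseteq\{0,\dots,n\}}(-1)^{|I|}\,
\beta\Bigl(f+\sum_{i\in I}h_i\Bigr)=0
\qquad\text{for all $f,h_0,\dots,h_n$.}
\end{equation}
Let $\mathcal P_n$ be the class of functors $\Phi$, from finite dimensional
$\F_p$-vector spaces to $\F_p$-vector spaces, such that $\Phi(0)=0$ and each
map $\Hom(V,V')\to\Hom(\Phi(V),\Phi(V'))$ has degree at most $n$. These are
the reduced polynomial functors of degree at most $n$ in the sense of
Eilenberg and Mac~Lane. If $\Phi\in\mathcal P_n$, then so is
$\Phi(U\otimes-)$ for each finite dimensional $U$.

\begin{Lem}\label{l:EM}
For $k\ge1$ and $1\le j\le n$, the functor $V\mapsto H_j(K(V,k))$ lies in
$\mathcal P_n$.
\end{Lem}

\begin{proof}
Each $H_*(K(V,k))$ is a connected Hopf algebra, and $(f+h)_*$ is the
convolution product $f_**h_*$. So the sum in \eqref{e:deg} is
$f_**(0_*-h_{0*})*\cdots*(0_*-h_{n*})$. Each of the last $n+1$ factors
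vanishes in degree $0$, and hence the product vanishes in degrees at most
$n$.
\end{proof}

\begin{Lem}\label{l:B0}
Set $q=p^{n+1}$, $d=2n+2$, and $W_0=\F_q^d$. Fix $0\ne w_0\in W_0$, and let
$B_0$ be its stabilizer in $\GL_d(q)$. Then
\begin{enuma}
\item $H_0(B_0;\Phi(W_0))=0$ for each $\Phi\in\mathcal P_n$; and
\item $B_0$ is $n$-acyclic.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } For $J\subseteq\{1,\dots,d\}$, let $e_J$ be the corresponding
coordinate projection of $W_0$. If $|J|>n$, then by \eqref{e:deg},
$\Phi(e_J)$ is a linear combination of the $\Phi(e_{J'})$ for
$J'\subsetneq J$. So the identity of $\Phi(W_0)$ is a linear combination of
the $\Phi(e_J)$ for $|J|\le n$. Hence $\Phi(W_0)$ is spanned by the elements
$\Phi(f)(z)$, where $z\in\Phi(\F_q^n)$ and
$f\in L=\Hom_{\F_q}(\F_q^n,W_0)$. Fix $z$, and let $\beta(f)$ be the class
of $\Phi(f)(z)$ in $H_0(B_0;\Phi(W_0))$. Then $\beta$ has degree at most
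$n$, and we must show that $\beta=0$.

Call $f\in L$ \emph{generic} if $f(v)\notin\F_qw_0$ for all $v\ne0$. The
generic maps form one $B_0$-orbit, so $\beta$ takes a single value $\beta_0$
on them. The proportion of elements of $L$ which are not generic is less
than $q^n\cdot q^{1-d}\le2^{-(n+1)}$.

Now fix any $f\in L$, and choose $h_0,\dots,h_n\in L$ independently and
uniformly at random. For each of the $2^{n+1}-1$ nonempty sets $I$, the
element $f+\sum_{i\in I}h_i$ is uniformly distributed. So for some choice of
the $h_i$, all of these elements are generic. By \eqref{e:deg},
$\beta(f)=\beta_0$. Thus $\beta$ is constant, and $\beta(0)=0$ since
$\Phi(0)=0$.

\smallskip\noindent
\textbf{(b) } Choose a full flag of $\F_q$-subspaces
$\F_qw_0=V_1<V_2<\dots<V_d=W_0$. Its stabilizer in $B_0$ has index prime to
$p$, so by a transfer argument it suffices to show that this stabilizer is
$n$-acyclic. It is an iterated extension of the groups
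\[ \{g\in\GL(V_{j+1})\mid g|_{V_j}=\mathrm{id}\}\cong
   \F_q^\times\ltimes\F_q^j \qquad(1\le j<d), \]
where $\F_q^\times$ acts by scalars. So it suffices to show that each of
these groups is $n$-acyclic.

Fix $1\le i\le n$, and set $\Phi=H_i(K(-,1))\in\mathcal P_n$. Since
$\F_q^\times$ has order prime to $p$, the group
$H_i(\F_q^\times\ltimes\F_q^j)$ is isomorphic to the image of the
endomorphism
\[ \sum_{t\in\F_q^\times}\Phi(t)=\sum_{t\in\F_q}\Phi(t) \]
of $\Phi(\F_q^j)$. Let $t_0,\dots,t_n$ be an $\F_p$-basis of $\F_q$. In the
group algebra over $\F_p$ of the additive group $\F_q$, we have
$\sum_t[t]=\prod_{l=0}^n([t_l]-1)^{p-1}$. By \eqref{e:deg}, the linear
extension of $t\mapsto\Phi(t)$ vanishes on all multiples of
$\prod_{l=0}^n([t_l]-1)$. So the endomorphism is zero.
\end{proof}

\begin{Prop}\label{p:W}
Set $B=B_0^{\,n+1}$, $W=W_0^{\otimes(n+1)}$, and $w=w_0^{\otimes(n+1)}$,
where $B$ acts on $W$ factor by factor. Then $w$ is nonzero and fixed by
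$B$, and $K(U\otimes W,k)_{hB}$ is $n$-acyclic for each finite dimensional
$\F_p$-vector space $U$ and each $k\ge1$.
\end{Prop}

\begin{proof}
We first show by induction on $r\ge1$ that
\begin{equation}\label{e:van}
H_i\bigl(B_0^r;\Phi(W_0^{\otimes r})\bigr)=0
\qquad\text{for all $i<r$ and all $\Phi\in\mathcal P_n$.}
\end{equation}
When $r=1$, this is Lemma \ref{l:B0}(a). When $r>1$, set
$\Psi_j(V)=H_j(B_0;\Phi(W_0\otimes V))$. Then $\Psi_j\in\mathcal P_n$, since
$H_j(B_0;-)$ is additive, and $\Psi_0=0$ by Lemma \ref{l:B0}(a). In the
spectral sequence
\[ E^2_{ij}=H_i\bigl(B_0^{r-1};\Psi_j(W_0^{\otimes(r-1)})\bigr)
   \ \Longrightarrow\ H_{i+j}\bigl(B_0^r;\Phi(W_0^{\otimes r})\bigr), \]
we thus have $E^2_{ij}=0$ whenever $j=0$ or $i<r-1$. This proves
\eqref{e:van}.

Now consider the Serre spectral sequence
\[ E^2_{ij}=H_i\bigl(B;H_j(K(U\otimes W,k))\bigr)\ \Longrightarrow\
   H_{i+j}\bigl(K(U\otimes W,k)_{hB}\bigr). \]
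By Lemma \ref{l:EM} and \eqref{e:van}, $E^2_{ij}=0$ when $i\le n$ and
$1\le j\le n$. By Lemma \ref{l:B0}(b), $E^2_{i0}=0$ when $1\le i\le n$. So
the space is $n$-acyclic.
\end{proof}

\end{document}
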